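\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clv}{\mathcal{V}}
\newcommand{\cly}{\mathcal{Y}}
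\newcommand{\clz}{\mathcal{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Doubly commuting subspaces and uncorrelated vectors]{Doubly commuting invariant subspaces and uncorrelated vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,\ldots,T_n$ act on the respective factors of $\clh_1\otimes\cdots\otimes\clh_n$. Barik, Jain and Panja proved that every doubly commuting invariant subspace is a tensor product when each $T_i$ is admissible, that is, when the operators $T_i^{*p}T_i^q$ span an ultraweakly dense space. We give a necessary and sufficient condition for this conclusion within a much larger class of operators, which we call tame. It includes all admissible operators, compact operators, and contractions and expansions with compact defect. Outside a degenerate case, the condition is that no $T_i$ has two orthogonal nonzero invariant subspaces and that every uncorrelated vector is an elementary tensor. We show that tameness cannot be omitted, even for one factor.

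For the shifts on the Dirichlet-type spaces $\cld_{\alpha_1},\ldots,\cld_{\alpha_n}$, with real parameters, the conclusion holds exactly when at most one $\alpha_i$ is zero. Since the Dirichlet shift is not admissible, this answers a question of Barik, Jain and Panja in the negative. We also extend their theorem to vector-valued spaces, and prove that there admissibility is necessary as well as sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main theorem}

Beurling's theorem \cite{B} describes all invariant subspaces of the shift $M_z$ on the Hardy space $H^2(\D)$. Nothing as complete is available over the polydisc, and attention has turned to subspaces on which the coordinate operators interact as little as possible. We study such subspaces in the setting of Barik, Jain and Panja \cite{BJP}.

\begin{setup}\label{setup}
Let $n\geq2$. For $i=1,\ldots,n$, let $T_i$ be a bounded operator on a nonzero separable complex Hilbert space $\clh_i$. Put
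\[
\fH:=\clh_1\otimes\cdots\otimes\clh_n.
\]
For $A_i\in\clb(\clh_i)$, let $\tilde A_i$ act as $A_i$ on the $i$-th factor and as the identity on the others.
\end{setup}

A closed subspace $\fM\subseteq\fH$ is \textit{doubly commuting} if it is invariant under every $\tilde T_i$ and the restrictions $R_i:=\tilde T_i|_\fM$ satisfy $R_iR_j^*=R_j^*R_i$ for $i\neq j$. It is \textit{hereditary} if $\fM=\clm_1\otimes\cdots\otimes\clm_n$ with each $\clm_i$ invariant under $T_i$. Hereditary subspaces are doubly commuting. We say that $(T_1,\ldots,T_n)$ has \textit{property} (H) if the converse holds.

Property (H) fails for copies of $M_z$, since $qH^2(\D^2)$ is doubly commuting for every inner function $q$ \cite{M}. It holds for backward shifts on the Hardy space \cite{INS,S} and on certain other reproducing kernel spaces \cite{CDS}, and for compressed shifts \cite{SSS}. A general theorem of this kind was proved in \cite{BJP}. Let $\cln(T)$ be the ultraweak closure of
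\[
\cls(T):=\operatorname{span}\{T^{*p}T^q:p,q\in\Z_+\}.
\]
Following \cite{BJP}, call $T\in\clb(\clh)$ \textit{admissible} if $\cln(T)=\clb(\clh)$, and \textit{fully irreducible} if all its restrictions to invariant subspaces are irreducible. By \cite[Theorem 1.4]{BJP}, admissible operators have property (H). By \cite[Theorem 3.5]{BJP}, one of them may be replaced by any fully irreducible operator. The following problems are posed in \cite[Questions 1.2 and 7.2]{BJP}.

\begin{question}\label{question}
\textup{(a)} Which tuples have property \textup{(H)}?

\textup{(b)} If $\dim\clh_i>1$ for all $i$, does \textup{(H)} force $n-1$ of the operators to be admissible?
\end{question}

Our answer to (a) is a condition on single vectors.

\begin{definition}
A unit vector $\xi\in\fH$ is uncorrelated if
\[
\|p_1(\tilde T_1)\cdots p_n(\tilde T_n)\xi\|=\|p_1(\tilde T_1)\xi\|\cdots\|p_n(\tilde T_n)\xi\|
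\]
for all polynomials $p_1,\ldots,p_n$. The tuple has property \textup{(U)} if every uncorrelated vector is an elementary tensor.
\end{definition}

The terminology is that of quantum theory, where a pure state that is uncorrelated for \emph{all} local observables is known to be a product state (see, for example, \cite{GG}). In place of admissibility we use a compactness condition.

\begin{definition}
An operator $T$ is tame if there are a positive compact operator $K\in\cln(T)$ and a constant $c\geq0$ such that $\|Tx\|=c\|x\|$ for all $x\in\ker K$.
\end{definition}

Admissible operators are tame, as we may take $K$ injective. So is every $T$ for which some $T^*T-c^2I$ is compact and semidefinite. This covers compact operators, isometries, contractions and expansions with compact defect, and unilateral weighted shifts with monotone positive weights.

\begin{theorem}\label{mainthm}
In Setup \ref{setup}, suppose that every $T_i$ is tame and that at least two of the $T_i$ have a nonzero proper invariant subspace. Then the following are equivalent:
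\begin{enumerate}
\item Every doubly commuting subspace of $\fH$ is hereditary.
\item Every $T_i$ is fully irreducible, and every uncorrelated vector is an elementary tensor.
\end{enumerate}
The implication $(2)\Rightarrow(1)$ does not need the assumption on invariant subspaces, and $(1)\Rightarrow(2)$ does not need tameness.
\end{theorem}

The necessity of full irreducibility is due to \cite[Proposition 3.7]{BJP}. The theorem is proved in Section \ref{proof_MT}. There we also derive a sufficient condition on the individual operators that is strictly weaker than admissibility (Corollary \ref{weak}), and a variant with one factor that need not be tame (Theorem \ref{variant}). These contain Theorems 1.4 and 3.5 of \cite{BJP}, respectively. The remaining results are as follows.

\smallskip
\noindent\textbf{Dirichlet-type spaces:} The shifts on $\cld_{\alpha_1},\ldots,\cld_{\alpha_n}$ have property (H) if and only if at most one $\alpha_i$ is zero (Theorem \ref{dirichlet}). The Dirichlet shift is not admissible, so Question \ref{question}(b) has a negative answer for every $n$. Doubly commuting submodules of the Bergman and Dirichlet spaces over the polydisc were previously studied through their wandering subspaces \cite{CDSS}. A Dirichlet space on the bidisc whose norm is not a tensor product norm is treated in \cite{BG}.

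\smallskip
\noindent\textbf{Vector-valued spaces:} With a coefficient space allowed, Question \ref{question}(a) has a complete answer for arbitrary nonscalar operators. Every doubly commuting subspace is hereditary if and only if every $T_i$ is admissible (Theorem \ref{vector}).

\smallskip
\noindent\textbf{Sharpness:} Theorem \ref{mainthm} is false if even one factor is not required to be tame. Moreover, there is no class of operators such that a fully irreducible pair has (H) exactly when one of its members lies in the class (Theorem \ref{sharp}).

\smallskip
Subspaces of Hilbert spaces are closed, and $P_\clm$ is the projection onto $\clm$. We write $xy^*$ for the operator $h\mapsto\la h,y\ra x$. An \textit{operator system} is an ultraweakly closed self-adjoint space of operators containing $I$.

\section{Properties of uncorrelated vectors and examples}

The operators $p(T)^*p(T)$ span $\cls(T)$. By separate ultraweak continuity, a unit vector $\xi$ is therefore uncorrelated if and only if
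\begin{equation}\label{unc}
\la\tilde A_1\cdots\tilde A_n\xi,\xi\ra=\prod_{i=1}^n\la\tilde A_i\xi,\xi\ra\qquad(A_i\in\cln(T_i)).
\end{equation}
We use \eqref{unc} to define uncorrelated vectors and property (U) for any tuple of operator systems. If \eqref{unc} holds for all $A_i\in\clb(\clh_i)$, then $\xi\xi^*$ is a tensor product of density operators, so $\xi$ is elementary.

\begin{example}\label{twoshifts}
Suppose that $T_1$ and $T_2$ have restrictions unitarily equivalent to positive multiples of $M_z$ on $H^2(\D)$. The inner function $(2z_1z_2-1)/(2-z_1z_2)$ is not a product of functions of one variable. Its tensor product with unit vectors of $\clh_3,\ldots,\clh_n$ is uncorrelated, because it has modulus one on $\bT^2$. Hence \textup{(U)} fails.
\end{example}

\subsection{Full irreducibility and transitivity}
A space $\cls$ of operators is \textit{transitive} if for all nonzero $x,y$ there is $A\in\cls$ with $\la Ax,y\ra\neq0$; see \cite{DMR}.

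\begin{lemma}\label{trans}
An operator $T$ is fully irreducible if and only if it has no two orthogonal nonzero invariant subspaces, and if and only if $\cln(T)$ is transitive.
\end{lemma}
\begin{proof}
Two orthogonal invariant subspaces reduce the restriction of $T$ to their sum, and every reducible restriction arises in this way. Also, $x$ and $y$ generate orthogonal invariant subspaces exactly when $\la T^{*p}T^qx,y\ra=0$ for all $p,q$.
\end{proof}

\begin{lemma}\label{parallel}
Let $\cls_1,\ldots,\cls_m$ be transitive, $m\geq1$, and let $x=\bigotimes x_k$ and $x'=\bigotimes x_k'$ be nonzero. Fix $j$ and a linear functional $\omega$ on $\cls_j$. Suppose that
\[
\la(A_1\otimes\cdots\otimes A_m)x,x\ra=\la(A_1\otimes\cdots\otimes A_m)x,x'\ra=0
\]
whenever $A_k\in\cls_k$ and $\omega(A_j)=0$. Then $x_j'\in\C x_j$.
\end{lemma}
\begin{proof}
By transitivity in the other factors, the functionals $A\mapsto\la Ax_j,x_j\ra$ and $A\mapsto\la Ax_j,x_j'\ra$ vanish on $\ker\omega$. Both are therefore multiples of $\omega$, and the first is nonzero. So there is $\lambda\in\C$ with $\la Ax_j,x_j'-\lambda x_j\ra=0$ for all $A\in\cls_j$. Transitivity gives $x_j'=\lambda x_j$.
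\end{proof}

\subsection{Compressions to doubly commuting subspaces}
Let $\fM$ be doubly commuting. Denote by $\cla_i$ the unital von Neumann algebra generated by $R_i$, and put $\phi_i(A_i):=P_\fM\tilde A_i|_\fM$. The algebras $\cla_i$ commute with each other.

\begin{lemma}\label{mult}
If $A_i\in\cln(T_i)$ for each $i$, then $\phi_i(A_i)\in\cla_i$ and
\[
P_\fM\tilde A_1\cdots\tilde A_n|_\fM=\phi_1(A_1)\cdots\phi_n(A_n).
\]
The same holds for doubly commuting subspaces of $\fH\otimes\cll$, where each $\tilde A_i$ acts trivially on the Hilbert space $\cll$.
\end{lemma}
\begin{proof}
For $A_i=T_i^{*p_i}T_i^{q_i}$, invariance gives $\phi_i(A_i)=R_i^{*p_i}R_i^{q_i}$, and the left side equals $\prod_iR_i^{*p_i}\prod_iR_i^{q_i}$. Double commutativity rearranges this into the right side. The general case follows by linearity and ultraweak continuity in one variable at a time.
\end{proof}

\subsection{A test for property (U)}

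\begin{definition}
An operator $T\in\clb(\clh)$ is rigid if any two unit vectors $x,y$ with $\|p(T)x\|=\|p(T)y\|$ for all polynomials $p$ are proportional. It has a scalar model if there are a $\sigma$-finite measure $\mu$ and an injective bounded operator $E:\clh\to L^2(\mu)$ such that $E^*M_\varphi E\in\cln(T)$ for all $\varphi\in L^\infty(\mu)$.
\end{definition}

An admissible operator is rigid, and any orthonormal basis provides it with a scalar model. A rigid operator is fully irreducible: if nonzero $x$ and $y$ generate orthogonal invariant subspaces, then $\|p(T)(x+y)\|=\|p(T)(x-y)\|$ for all $p$.

\begin{proposition}\label{test}
If every $T_i$ has a scalar model and at least $n-1$ of them are rigid, then \textup{(U)} holds.
\end{proposition}
\begin{proof}
Let $\xi$ be uncorrelated, and suppose that $T_1$ is rigid. The operator $E:=E_2\otimes\cdots\otimes E_n$ maps injectively into $L^2(\mu)$, where $\mu=\mu_2\times\cdots\times\mu_n$. Put $F:=(I\otimes E)\xi\in L^2(\mu;\clh_1)$. If $\varphi$ is a product of bounded functions of the separate variables, then \eqref{unc} gives
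\[
\int\varphi\,\la A_1F,F\ra\,d\mu=\la\tilde A_1\xi,\xi\ra\int\varphi\,\|F\|^2\,d\mu\qquad(A_1\in\cls(T_1)).
\]
Since $\cls(T_1)$ has a countable spanning set, for almost every $w$ we have $\la A_1F(w),F(w)\ra=\la\tilde A_1\xi,\xi\ra\|F(w)\|^2$ for all $A_1\in\cls(T_1)$. By rigidity, $F$ takes its values in a single line $\C x_1$ almost everywhere. As $I\otimes E$ is injective, $\xi\in x_1\otimes\clh_2\otimes\cdots\otimes\clh_n$. Every rigid factor splits off in this way, so $\xi$ is elementary.
\end{proof}

\section{Proof of the main theorem}\label{proof_MT}

Call a unit vector $\xi$ in a doubly commuting subspace $\fM$ \textit{split} if
\[
\la a_1\cdots a_n\xi,\xi\ra=\prod_{i=1}^n\la a_i\xi,\xi\ra\qquad(a_i\in\cla_i).
\]
We first show that, given (U), split vectors produce hereditary subspaces. We then use tameness to find split vectors.

\begin{lemma}\label{piece}
Suppose that the $T_i$ are fully irreducible and that \textup{(U)} holds. If $\fM$ has a split vector, then $\fM$ contains a nonzero hereditary subspace that reduces every $R_i$.
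\end{lemma}
\begin{proof}
Let $\xi$ be split and put $\clk_i:=\overline{\cla_i\xi}$. The formula
\[
J(a_1\xi\otimes\cdots\otimes a_n\xi):=a_1\cdots a_n\xi
\]
defines an isometry of $\clk_1\otimes\cdots\otimes\clk_n$ onto a subspace $\fM_0\subseteq\fM$ that reduces every $R_i$. Let $y=\bigotimes y_i$ and $y'=\bigotimes y_i'$, with unit vectors $y_i,y_i'\in\clk_i$. By Lemma \ref{mult},
\begin{equation}\label{Jy}
\la\tilde A_1\cdots\tilde A_nJy,Jy'\ra=\prod_{i=1}^n\la\phi_i(A_i)y_i,y_i'\ra\qquad(A_i\in\cln(T_i)).
\end{equation}
Taking $y'=y$ shows that $Jy$ is uncorrelated, so $Jy=x_1\otimes\cdots\otimes x_n$ by (U).

If $y_j'=y_j$, then \eqref{Jy} allows us to apply Lemma \ref{parallel} to $Jy$ and $Jy'$, with $\omega(A)=\la\phi_j(A)y_j,y_j\ra$. Hence the line $\C x_j$ depends only on $y_j$. Let $\clm_j$ be the closed span of these lines. Since the $y_j$ vary independently, $\fM_0=\clm_1\otimes\cdots\otimes\clm_n$. Each $\clm_j$ is invariant because $\fM_0$ is.
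\end{proof}

\begin{proposition}\label{general}
A tuple of fully irreducible operators has \textup{(H)} if and only if it has \textup{(U)} and every nonzero doubly commuting subspace has a split vector.
\end{proposition}
\begin{proof}
Assume the two conditions, and let $\fM\neq\{0\}$ be doubly commuting. Take $\fM_0=\bigotimes\clm_j$ from Lemma \ref{piece}. The subspace $\fM\ominus\fM_0$ reduces every $R_i$, so it is doubly commuting. If it were nonzero, it would contain a nonzero hereditary subspace $\bigotimes\clm_j'$. Orthogonality of the two tensor products would force $\clm_j\perp\clm_j'$ for some $j$, contrary to Lemma \ref{trans}. Thus $\fM=\fM_0$.

Conversely, assume (H). If $\fM=\bigotimes\clm_i$ is nonzero and hereditary, then $\cla_i$ is the amplification of $\clb(\clm_i)$, by irreducibility. The split vectors of $\fM$ are then exactly its elementary unit vectors.

Now let $\xi$ be uncorrelated. Let $\clk_i$ be the $\tilde T_i$-invariant subspace generated by $\xi$, and let $\fM$ be the jointly invariant subspace generated by $\xi$. By \eqref{unc}, the map $\bigotimes_ip_i(\tilde T_i)\xi\mapsto\prod_ip_i(\tilde T_i)\xi$ extends to a unitary from $\bigotimes\clk_i$ onto $\fM$. It carries the amplification of $\tilde T_i|_{\clk_i}$ to $R_i$. So $\fM$ is doubly commuting and $\xi$ is split. By (H), $\fM$ is hereditary, and therefore $\xi$ is elementary.
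\end{proof}

\begin{lemma}\label{exist}
Suppose that the $T_i$ are tame and fully irreducible and that \textup{(U)} holds. Then every nonzero doubly commuting subspace $\fM$ has a split vector.
\end{lemma}
\begin{proof}
Take $K_i$ and $c_i$ from the definition of tameness. Replacing $K_i$ by $\sum_{p\geq0}(2+\|T_i\|)^{-2p}T_i^{*p}K_iT_i^p$, we may assume that $\clz_i:=\ker K_i$ is invariant. The operator $T_i|_{\clz_i}$ is irreducible and is a multiple of an isometry. By the Wold decomposition, either $\dim\clz_i\leq1$, or $c_i>0$ and $T_i|_{\clz_i}$ is unitarily equivalent to $c_iM_z$ on $H^2(\D)$. By Example \ref{twoshifts}, the second alternative occurs at most once. We renumber so that $\dim\clz_i\leq1$ for $i\geq2$.

\smallskip
\noindent\textit{Step 1: a reduction.} Put $b_i:=\phi_i(K_i)\in\cla_i$. Choose a maximal set $\Lambda\subseteq\{1,\ldots,n\}$ for which $b:=\prod_{i\in\Lambda}b_i\neq0$, the empty product being $I$. For $j\notin\Lambda$ and $a_i\in\cla_i$,
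\[
b_j\,a_1\cdots a_n\,b=\Big(\prod_{i\neq j}a_i\Big)b_jb\,a_j=0.
\]
The closed span of $\cla_1\cdots\cla_nb\fM$ reduces every $R_i$, and $b$ is nonzero on it. A split vector of this subspace is split in $\fM$. So we may assume that $b_j=0$ for all $j\notin\Lambda$. Then $\fM\subseteq\ker\tilde K_j$ for these $j$. Put $K_j':=K_j$ for $j\in\Lambda$ and $K_j':=P_{\clz_j}$ otherwise. Lemma \ref{mult} gives
\begin{equation}\label{b}
b=P_\fM(K_1'\otimes\cdots\otimes K_n')|_\fM,
\end{equation}
and $K_2',\ldots,K_n'$ are compact.

\smallskip
\noindent\textit{Step 2: there are positive $d_i\in\cla_i$ whose product is nonzero and compact.} Put $d_i:=b_i$ for $i\in\Lambda$ and $d_i:=I$ otherwise. If $K_1'$ is compact, \eqref{b} proves the claim.

Otherwise $1\notin\Lambda$, and we may regard $\fM$ as a subspace of $H^2(\D)\otimes\clh'$, where $\clh'=\clh_2\otimes\cdots\otimes\clh_n$. Then $V:=R_1/c_1$ is the restriction of $M_z\otimes I$. Redefine $d_1:=I-VV^*$, so that the product is $bd_1$. Since $b$ commutes with the pure isometry $V$, the equality $bd_1=0$ would imply $b=0$. Thus $bd_1\neq0$.

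Let $(w_k)$ be an orthonormal basis of $\ker V^*$. The vectors $V^lw_k$ are orthonormal, so for $v\in\clh'$ and $N\geq0$, Bessel's inequality gives
\[
\sum_k\sum_{m=0}^N|\la w_k,z^m\otimes v\ra|^2=\sum_k\sum_{m=0}^N|\la V^{N-m}w_k,z^N\otimes v\ra|^2\leq\|v\|^2.
\]
Hence $(I\otimes vv^*)d_1$ is Hilbert--Schmidt. It follows that $(I\otimes K)d_1$ is compact for every compact $K$ on $\clh'$. By \eqref{b}, $bd_1$ is compact.

\smallskip
\noindent\textit{Step 3: a split vector.} Let $e_i\in\cla_i$ be the spectral projection of $d_i$ for $[\varepsilon,\infty)$. Then $e_1\cdots e_n\leq\varepsilon^{-n}d_1\cdots d_n$, so this projection has finite rank. It is nonzero for small $\varepsilon>0$. Choose projections $f_i\in\cla_i$ for which $f:=f_1\cdots f_n$ has the least possible positive rank.

For self-adjoint $a\in\cla_i$, the operator $f_iaf_i$ commutes with $f$. If it had two distinct eigenvalues on $f\fM$, multiplying $f_i$ by one of its spectral projections would give a smaller positive rank. So $f_ia_if_i$ is scalar on $f\fM$ for every $a_i\in\cla_i$. For a unit vector $\xi\in f\fM$, we conclude that
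\[
\la a_1\cdots a_n\xi,\xi\ra=\Big\la\prod_i(f_ia_if_i)\xi,\xi\Big\ra=\prod_i\la a_i\xi,\xi\ra.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mainthm}}]
Lemma \ref{exist} and Proposition \ref{general} give $(2)\Rightarrow(1)$. For the converse, \cite[Proposition 3.7(1)]{BJP} states that if (H) holds and two of the operators have nonzero proper invariant subspaces, then all of them are fully irreducible. Proposition \ref{general} then gives (U).
\end{proof}

Together with Proposition \ref{test}, the theorem yields the following. Admissible operators satisfy all of its hypotheses.

\begin{corollary}\label{weak}
Let $T_1,\ldots,T_n$ be tame, fully irreducible operators with scalar models. If at least $n-1$ of them are rigid, then \textup{(H)} holds.
\end{corollary}

One factor need not be tame if the others provide enough operators of rank one.

\begin{theorem}\label{variant}
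Let $T_1,\ldots,T_n$ be fully irreducible. Suppose that, for each $i\geq2$, the vectors $v$ with $vv^*\in\cln(T_i)$ span a dense subspace of $\clh_i$. Then \textup{(H)} and \textup{(U)} are equivalent. If $T_2,\ldots,T_n$ are admissible, both hold.
\end{theorem}
\begin{proof}
Let $\fM\neq\{0\}$ be doubly commuting. Choose $v=v_2\otimes\cdots\otimes v_n$ with $v_iv_i^*\in\cln(T_i)$ such that $E:=(I\otimes v^*)|_\fM:\fM\to\clh_1$ is nonzero. We have $ER_1=T_1E$ and $E^*E=\prod_{i\geq2}\phi_i(v_iv_i^*)$. The support projection of $E^*E$ is $f=f_2\cdots f_n$, where $f_i\in\cla_i$ is the support projection of $\phi_i(v_iv_i^*)$.

Since $|E|$ commutes with $R_1$, the polar decomposition of $E$ makes $R_1|_{f\fM}$ unitarily equivalent to a restriction of $T_1$. So $R_1|_{f\fM}$ is irreducible, and $f_i\cla_if_i$ acts by scalars on $f\fM$ for $i\geq2$. Every unit vector of $f\fM$ is therefore split, and Proposition \ref{general} gives the equivalence.

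Now let $T_2,\ldots,T_n$ be admissible and let $\xi$ be uncorrelated. For elementary $v$, put $x_v:=(I\otimes v^*)\xi$. By \eqref{unc}, $\la A_1x_v,x_{v'}\ra=0$ whenever $A_1\in\cln(T_1)$ and $\la\tilde A_1\xi,\xi\ra=0$. By Lemma \ref{parallel}, the nonzero $x_v$ are proportional, so $\xi=x\otimes\eta$. The vector $\eta$ is elementary by the remark after \eqref{unc}.
\end{proof}

\section{Applications to Dirichlet-type spaces}

For $\alpha\in\mathbb R$, let $\cld_\alpha$ be the space of holomorphic functions on $\D$ with
\[
\|f\|_\alpha^2:=\sum_{k\geq0}(k+1)^\alpha|\hat f(k)|^2<\infty,
\]
and let $S_\alpha$ be multiplication by $z$ on $\cld_\alpha$. The values $\alpha=-1,0,1$ give the Bergman, Hardy and Dirichlet spaces. We begin with a version of the usual argument for the injectivity of the Berezin transform. Here $d\nu$ is normalized area measure on $\D$.

\begin{lemma}\label{berezin}
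Let $\clh$ be a Hilbert space of holomorphic functions from $\D$ to a separable Hilbert space $\cle$, on which the evaluations $\delta_z$ and the operator $T=M_z$ are bounded. Suppose that $X\in\cln(T)$ satisfies
\[
\la Xf,g\ra=\int_\D\la W(z)f(z),g(z)\ra\,d\nu(z),
\]
where $W\geq0$ is a measurable $\clb(\cle)$-valued function. If $W(z)$ is a positive multiple of a fixed operator $A$ for all $z$ in a nonempty open set $G$, then $\delta_\zeta^*A\delta_z\in\cln(T)$ for all $z,\zeta\in\D$.
\end{lemma}
\begin{proof}
Let $\lambda(Y)=\sum_k\la Yf_k,g_k\ra$, with $\sum\|f_k\|\|g_k\|<\infty$, annihilate $\cln(T)$. The function $h:=\sum_k\la Wf_k,g_k\ra$ is integrable by the Cauchy--Schwarz inequality, and $\int z^q\bar z^ph\,d\nu=\lambda(T^{*p}XT^q)=0$ for all $p,q$. So $h=0$ almost everywhere. The function
\[
\lambda(\delta_\zeta^*A\delta_z)=\sum_k\la Af_k(z),g_k(\zeta)\ra
\]
is holomorphic in $(z,\bar\zeta)$ and vanishes for $z=\zeta\in G$. Hence it vanishes identically. The Hahn--Banach theorem completes the proof.
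\end{proof}

Part (3) below is closely related to the theorem of Richter \cite{R} and Guo and Zhao \cite{GZ} that unitarily equivalent invariant subspaces of the Dirichlet shift coincide. We prove the form that we need.

\begin{proposition}\label{Salpha}
Every $S_\alpha$ is tame. Moreover:
\begin{enumerate}
\item If $\alpha\notin\Z_+$, then $S_\alpha$ is admissible.
\item If $\alpha\in\Z_+$, then $S_\alpha$ has a scalar model and is not admissible.
\item If $\alpha$ is a positive integer, then $S_\alpha$ is rigid.
\end{enumerate}
\end{proposition}
\begin{proof}
The operator $S_\alpha^*S_\alpha-I$ is compact and semidefinite, which gives tameness. Put $\Psi(X):=S_\alpha^*XS_\alpha-X$ and $\gamma_k:=(k+1)^\alpha$, and let $\Delta$ be the forward difference. Then $\Psi^j(I)\in\cls(S_\alpha)$ and
\begin{equation}\label{diff}
\la\Psi^j(I)f,g\ra_\alpha=\sum_k(\Delta^j\gamma)_k\,\hat f(k)\overline{\hat g(k)}.
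\end{equation}

(1) Choose $j\in\Z_+$ with $j>\alpha$. We have
\[
(\Delta^j\gamma)_k=\frac{(-1)^j}{\Gamma(-\alpha)}\int_0^1t^kw(t)\,dt,\qquad w(t):=(1-t)^j\Big(\log\frac1t\Big)^{-\alpha-1}.
\]
For $\alpha<0$ this follows from the Gamma integral, and it extends to $\alpha<j$ by analytic continuation. Since $\alpha\notin\Z_+$, the constant is nonzero. So a multiple of $\Psi^j(I)$ is given by the form $\int f\bar g\,w(|z|^2)\,d\nu$. By Lemma \ref{berezin}, $\cln(S_\alpha)$ contains $\delta_\zeta^*\delta_z$ for all $z,\zeta$. These operators span an ultraweakly dense subspace of $\clb(\cld_\alpha)$.

(2) By \eqref{diff}, $\Psi^\alpha(I)=\alpha!\,E^*E$, where $E:\cld_\alpha\to L^2(\bT)$ is the inclusion. Hence $E^*M_\varphi E\in\cln(S_\alpha)$ for trigonometric polynomials $\varphi$, and then for all $\varphi\in L^\infty(\bT)$ by weak$^*$ density. Next, $\Psi^{\alpha+1}(I)=0$, so $\Psi^{\alpha+1}$ annihilates $\cln(S_\alpha)$. But the projection $P$ onto the constants satisfies $\Psi(P)=-P$. Thus $P\notin\cln(S_\alpha)$.

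(3) Let $f,g$ be unit vectors with $\|pf\|_\alpha=\|pg\|_\alpha$ for all polynomials $p$. The sequence $\Delta^j\gamma$ is a polynomial in $k$ of degree $\alpha-j$. Using \eqref{diff} with $j=\alpha$ and $j=\alpha-1$, we get
\begin{equation}\label{two}
\|pf\|_{H^2}=\|pg\|_{H^2}\quad\text{and}\quad D(pf)=D(pg)<\infty,
\end{equation}
where $D(h):=\sum k|\hat h(k)|^2$. The first equality gives $|f|=|g|$ almost everywhere on $\bT$. So $f=uF$ and $g=vF$, with $u,v$ inner and $F$ outer.

For an inner function $u$ with zeros $a_k$ and singular measure $\sigma$, put
\[
\lambda_u(\zeta):=\sum_k\frac{1-|a_k|^2}{|\zeta-a_k|^2}+\int_\bT\frac{2\,d\sigma(\tau)}{|\zeta-\tau|^2}\qquad(\zeta\in\bT).
\]
Carleson's formula \cite{C} states that $D(uO)=D(O)+\int_\bT\lambda_u|O|^2\,dm$ for outer $O\in H^2(\D)$, where $m$ is normalized Lebesgue measure. Apply it to $pf$ and $pg$, noting that $\lambda_{u_1u_2}=\lambda_{u_1}+\lambda_{u_2}$. By \eqref{two}, the functions $\lambda_u|F|^2$ and $\lambda_v|F|^2$ are integrable, and
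\[
\int_\bT(\lambda_u-\lambda_v)|F|^2|p|^2\,dm=0
\]
for all $p$. Hence $\lambda_u=\lambda_v<\infty$ almost everywhere.

Wherever $\lambda_u(\zeta)<\infty$, the functions $u$ and $u'$ have nontangential limits, and $\zeta u'(\zeta)=\lambda_u(\zeta)u(\zeta)$. This is \cite[Theorem 2]{AC} combined with the Julia--Carath\'eodory theorem. So the holomorphic function $u'v-uv'$ has nontangential limit zero almost everywhere, and it vanishes by the Lusin--Privalov uniqueness theorem. Thus $u/v$ is constant.
\end{proof}

\begin{theorem}\label{dirichlet}
Let $\alpha_1,\ldots,\alpha_n\in\mathbb R$. Every doubly commuting submodule of $\cld_{\alpha_1}\otimes\cdots\otimes\cld_{\alpha_n}$ is hereditary if and only if at most one $\alpha_i$ is zero.
\end{theorem}
\begin{proof}
By Proposition \ref{Salpha}, every $S_\alpha$ is tame and has a scalar model, and $S_\alpha$ is rigid for $\alpha\neq0$. The shift $S_0$ is fully irreducible by Beurling's theorem. So Corollary \ref{weak} gives sufficiency. Necessity follows from Example \ref{twoshifts} and Proposition \ref{general}.
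\end{proof}

\begin{corollary}
For every $n\geq2$, the tuple of $n$ Dirichlet shifts has property \textup{(H)}, although none of its members is admissible.
\end{corollary}

\section{Extension to vector-valued spaces}

Let $\cll$ be a separable Hilbert space. We call $\fM\subseteq\fH\otimes\cll$ \textit{hereditary} if $P_\fM=P_1\cdots P_n$, where the $P_i$ are commuting projections and $P_i$ is the amplification of the projection onto a $(T_i\otimes I)$-invariant subspace of $\clh_i\otimes\cll$. For $\cll=\C$ this is the earlier definition. For backward shifts on the Hardy space, this description of doubly commuting subspaces is due to Bhattacharyya, Narayanan and Sarkar \cite[Section 4]{BNS}.

Since $P_i$ commutes with $\tilde A_j$ for $j\neq i$, a hereditary subspace is invariant and satisfies
\begin{equation}\label{full}
P_\fM\tilde A_i\tilde A_j|_\fM=\phi_i(A_i)\phi_j(A_j)\qquad(i\neq j,\ A_i\in\clb(\clh_i),\ A_j\in\clb(\clh_j)).
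\end{equation}
In particular, it is doubly commuting.

\begin{theorem}\label{vector}
In Setup \ref{setup}, suppose that no $T_i$ is a multiple of the identity. Then the following are equivalent:
\begin{enumerate}
\item Every $T_i$ is admissible.
\item For every $\cll$, each doubly commuting subspace of $\fH\otimes\cll$ is hereditary.
\item Each doubly commuting subspace of $\fH\otimes\ell^2$ is hereditary.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $\fM$ be doubly commuting. Lemma \ref{mult} now applies to all $A_i\in\clb(\clh_i)$. Adapting the construction in the proof of \cite[Theorem 1.4]{BJP}, let $P_i$ be the projection onto the closed span of the vectors $(\prod_{j\neq i}\tilde A_j)\eta$, with $\eta\in\fM$. This span is invariant under $\tilde T_i$ and under every $\tilde A_j$ with $j\neq i$. So $P_i$ has the required form.

For $\xi,\eta\in\fM$, Lemma \ref{mult} gives
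\[
\Big\la\tilde A_i\xi,\prod_{j\neq i}\tilde A_j\eta\Big\ra=\Big\la\phi_i(A_i)\xi,\prod_{j\neq i}\tilde A_j\eta\Big\ra.
\]
Hence $P_i\tilde A_i\xi=\phi_i(A_i)\xi$, and so
\[
P_i\tilde A_1\cdots\tilde A_n\xi=\Big(\prod_{j\neq i}\tilde A_j\Big)\phi_i(A_i)\xi.
\]
Iterate this identity, using that the $\phi_i(A_i)$ commute. We find that $P_iP_k=P_kP_i$ and $P_1\cdots P_n=P_\fM$ on the closed span of the vectors $\tilde A_1\cdots\tilde A_n\xi$. All these projections vanish on its orthogonal complement, which proves (2).

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Suppose that $T_1$ is not admissible. We may assume $n=2$, since the subspace below can be tensored with the remaining factors. As $\cln(T_1)$ is self-adjoint, there are distinct positive trace class operators $\rho,\sigma$ with $\tr(\rho A)=\tr(\sigma A)$ for all $A\in\cln(T_1)$. Choose $\xi,\eta\in\clh_1\otimes\ell^2$ with
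\[
\la(A\otimes I)\xi,\xi\ra=\tr(\rho A),\qquad\la(A\otimes I)\eta,\eta\ra=\tr(\sigma A)\qquad(A\in\clb(\clh_1)).
\]
Let $\clk$ be the $(T_1\otimes I)$-invariant subspace generated by $\xi$. Then $p(T_1\otimes I)\xi\mapsto p(T_1\otimes I)\eta$ extends to an intertwining isometry $U:\clk\to\clh_1\otimes\ell^2$.

Let $\clq\subseteq\clh_2\oplus\clh_2$ be the graph of $T_2$. Define an isometry from $\clk\otimes\clq$ into $\fH\otimes(\ell^2\oplus\ell^2)$ by
\[
x\otimes(y_0\oplus y_1)\longmapsto(x\otimes y_0)\oplus(Ux\otimes y_1),
\]
with the factors reordered. It intertwines the two pairs of operators, so its range $\fM$ is doubly commuting.

Fix $A$ with $\tr(\rho A)\neq\tr(\sigma A)$. Then $A':=P_\clk(A\otimes I)|_\clk$ and $A'':=U^*(A\otimes I)U$ are distinct. Let $\pi$ project $\clh_2\oplus\clh_2$ onto its second summand, and write $\hat B:=B\oplus B$ for $B\in\clb(\clh_2)$. Identifying $\fM$ with $\clk\otimes\clq$, we have
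\[
P_\fM\tilde A\tilde B|_\fM=A'\otimes P_\clq\hat B|_\clq+(A''-A')\otimes P_\clq\hat B\pi|_\clq,
\]
and therefore
\[
P_\fM\tilde A\tilde B|_\fM-\phi_2(B)\phi_1(A)=(A''-A')\otimes P_\clq\hat B(I-P_\clq)\pi|_\clq.
\]
If $\fM$ were hereditary, \eqref{full} would give $(I-P_\clq)\pi\clq\perp\hat B\clq$ for every $B$. As $T_2$ is not scalar, some $y$ and $T_2y$ are linearly independent, so the spaces $\hat B\clq$ cover $\clh_2\oplus\clh_2$. Thus $\pi\clq\subseteq\clq$. This forces $T_2=0$, a contradiction.
\end{proof}

\section{Sharpness of the main theorem}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item There are fully irreducible operators $T_1,T_2$, with $T_2$ tame, that have \textup{(U)} but not \textup{(H)}.
\item There are tame, fully irreducible operators $T,T'$ such that $(T,T)$ has \textup{(H)} and $(T,T')$ does not.
\end{enumerate}
\end{theorem}

By (2), there is no class of operators such that a fully irreducible pair has (H) exactly when one of its members lies in the class. We build both examples for operator systems and then transfer them to operators.

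\subsection{From operator systems to operators}
Let $\cls$ be a transitive operator system on a separable Hilbert space $\cle$. Choose $A_k\in\cls$, with $I\leq A_k\leq2I$, whose span is ultraweakly dense in $\cls$. Divide $\D$ into countably many annuli, and let $W=A_k$ on the $k$-th annulus. Give the $\cle$-valued Bergman space $A^2(\D)\otimes\cle$ the equivalent norm $(\int\la Wf,f\ra\,d\nu)^{1/2}$, and let $T_\cls$ be multiplication by $z$ on the resulting space. Lemma \ref{berezin}, with $X=I$, gives
\begin{equation}\label{eval}
\delta_\zeta^*A\delta_z\in\cln(T_\cls)\qquad(A\in\cls,\ z,\zeta\in\D).
\end{equation}
So $T_\cls$ is fully irreducible, by Lemma \ref{trans}. If $\dim\cle<\infty$, it is also tame, since $\sum_{k\geq2}2^{-k}\delta_{1/k}^*\delta_{1/k}$ is compact and injective.

\begin{lemma}\label{transfer}
Let $\cls_1,\cls_2$ be transitive operator systems on $\cle_1,\cle_2$, and put $T_i:=T_{\cls_i}$.
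\begin{enumerate}
\item If $(\cls_1,\cls_2)$ has \textup{(U)}, then so does $(T_1,T_2)$.
\item Suppose that a subspace $\{0\}\neq\Xi\subseteq\cle_1\otimes\cle_2$ contains no nonzero elementary tensor, and that
\begin{equation}\label{Xi}
P_\Xi(A\otimes B)|_\Xi=P_\Xi(A\otimes I)P_\Xi(I\otimes B)|_\Xi\qquad(A\in\cls_1,\ B\in\cls_2).
\end{equation}
Then $(T_1,T_2)$ does not have \textup{(H)}.
\end{enumerate}
\end{lemma}
\begin{proof}
We regard the vectors of $\fH$ as $(\cle_1\otimes\cle_2)$-valued functions on $\D^2$.

(1) Let $\xi$ be uncorrelated, and put $\omega_i(A_i):=\la\tilde A_i\xi,\xi\ra$. By \eqref{unc} and \eqref{eval},
\[
\la(A\otimes B)\xi(z,w),\xi(z',w')\ra=\omega_1(\delta_{z'}^*A\delta_z)\,\omega_2(\delta_{w'}^*B\delta_w)
\]
for $A\in\cls_1$ and $B\in\cls_2$. Taking $(z',w')=(z,w)$ shows that each nonzero value of $\xi$ is a multiple of an uncorrelated vector, and so is elementary. Taking $z'=z$ and using Lemma \ref{parallel}, we see that the first factor of $\xi(z,w)$ is independent of $w$, up to scalars. Thus $(\delta_z\otimes I)\xi=x_z\otimes g_z$, with $x_z\in\cle_1$ and $g_z\in\clh_2$. For $A\in\cls_1$ and $B\in\cln(T_2)$,
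\[
\la(A\otimes B)(x_z\otimes g_z),x_{z'}\otimes g_{z'}\ra=\omega_1(\delta_{z'}^*A\delta_z)\,\omega_2(B).
\]
By Lemma \ref{parallel} again, the $g_z$ may all be taken in one line $\C g$. Hence $\xi\in\clh_1\otimes g$.

(2) The $\Xi$-valued functions form an invariant subspace $\fM$. It is not hereditary, because it contains no nonzero elementary tensor. Put
\[
a(z):=P_\Xi(W_1(z)\otimes I)|_\Xi,\qquad b(w):=P_\Xi(I\otimes W_2(w))|_\Xi.
\]
By \eqref{Xi}, $a(z)b(w)$ is self-adjoint, so $a(z)$ and $b(w)$ commute. Let $G_1$ be the Toeplitz operator with symbol $a$ in the first variable on $A^2(\D)\otimes A^2(\D)\otimes\Xi$. Let $G_2$ be the one with symbol $b$ in the second variable. Both are positive and invertible, and the pairs $\{G_1,M_z\}$ and $\{G_2,M_w\}$ generate commuting von Neumann algebras. By \eqref{Xi}, the squared norm of $F\in\fM$ is $\la G_1G_2F,F\ra$. So $(G_1G_2)^{1/2}$ is a unitary from $\fM$ onto the standard space. It carries $R_1$ to $G_1^{1/2}M_zG_1^{-1/2}$ and $R_2$ to $G_2^{1/2}M_wG_2^{-1/2}$. These operators doubly commute.
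\end{proof}

\subsection{A space of matrices}
Let $\mathbb M$ be the algebra of $21\times21$ matrices. The next lemma is a dimension count of the kind used in \cite{DMR}.

\begin{lemma}\label{matrix}
There is a transitive operator system $\clv\subseteq\mathbb M$ of dimension $42$ in which every nonzero matrix has rank at least $15$.
\end{lemma}
\begin{proof}
The cone $Z$ of matrices of rank at most $14$ has codimension $49$. So the Zariski closure of $Z+\C I$ has codimension at least $48$. For generic $B_1,\ldots,B_{41}\in\mathbb M$, no nontrivial linear combination of the $B_k$ lies in this closure. The cone of matrices of rank at most one has dimension $41$. So, generically, the $41$ equations $\tr(B_kL)=0$ have no solution $L$ of rank one. Both conditions hold on nonempty Zariski open sets, and Hermitian tuples are Zariski dense. Take such a Hermitian tuple and put $\clv:=\operatorname{span}\{I,B_1,\ldots,B_{41}\}$.
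\end{proof}

Let $\clv^\perp:=\{C:\tr(CB)=0\text{ for all }B\in\clv\}$. This space is self-adjoint. It is transitive, because $\clv$ contains no matrix of rank one. The space $\clv^t$ of transposes is a transitive operator system. We identify $\C^{21}\otimes\C^{21}$ with $\mathbb M$, so that $(A\otimes B^t)X=AXB$ and $\la X,X'\ra=\tr(X'^*X)$.

\subsection{The two examples}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}(1)}]
Choose a basis $(C_k)$ of $\mathbb M$ consisting of positive definite matrices. For $s\in[1,2]$, put $\rho_s:=\sum_ks^kC_k$ and $\Omega_s:=(\rho_s/\tr\rho_s)^{1/2}$. Then
\begin{equation}\label{curve}
\text{for each $B\neq0$, the function $s\mapsto\tr(\Omega_s^2B)$ has finitely many zeros.}
\end{equation}
Let $\Omega$ be multiplication by $\Omega_s$ on $\cle_1:=L^2[1,2]\otimes\C^{21}$. Let $\cls_1$ be the ultraweakly closed span of the scalar multiplication operators $M_\varphi$, $\varphi\in L^\infty[1,2]$, and of the operators
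\[
A_{u,v,C}:=\Omega^{-1}(uv^*\otimes C)\Omega^{-1}\qquad(u,v\in L^2[1,2],\ C\in\clv^\perp).
\]
This is an operator system, and it is transitive because $\clv^\perp$ is. Put $\cls_2:=\clv^t$, acting on $\cle_2:=\C^{21}$.

For $X\in\cle_1\otimes\cle_2=L^2([1,2];\mathbb M)$, write $Y_v:=\int\Omega_s^{-1}X(s)\overline{v(s)}\,ds$, and define $Y_u'$ from $X'$ in the same way. Then
\begin{equation}\label{forms}
\begin{aligned}
\la(A_{u,v,C}\otimes B^t)X,X'\ra&=\tr(CY_vBY_u'^*),\\
\la(M_\varphi\otimes B^t)X,X'\ra&=\int\varphi(s)\tr\big(X'(s)^*X(s)B\big)\,ds.
\end{aligned}
\end{equation}

Let $\Xi$ consist of the functions $f(s)\Omega_s$ with $f\in L^2[1,2]$. It contains no nonzero elementary tensor. For $B\in\clv$, \eqref{forms} shows that the compression of $A_{u,v,C}\otimes B^t$ to $\Xi$ is zero, and that the compression of $M_\varphi\otimes B^t$ is multiplication by $\varphi(s)\tr(\Omega_s^2B)$. So \eqref{Xi} holds. By Lemma \ref{transfer}, it remains to prove (U) for $(\cls_1,\cls_2)$.

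Let $X$ be uncorrelated. Put $\clv_0:=\{B\in\clv:\la(I\otimes B^t)X,X\ra=0\}$, which has dimension $41$. The matrices $Y_v$ form a linear space $\cly$, and $\Omega_s^{-1}X(s)\in\cly$ for almost every $s$. By \eqref{unc} and \eqref{forms},
\begin{equation}\label{Y}
YBY'^*\in\clv\quad\text{and}\quad\tr\big(X(s)^*X(s)B\big)=0\ \text{a.e.}\qquad(Y,Y'\in\cly,\ B\in\clv_0).
\end{equation}

Suppose that some $Y_0\in\cly$ has rank at least two. Given a nonzero $Y\in\cly$, choose $x$ with $Y^*x\neq0$. By transitivity, $\clv_0Y^*x$ has codimension at most one, so $Y_0\clv_0Y^*\neq\{0\}$. By \eqref{Y} and Lemma \ref{matrix}, $Y$ has rank at least $15$. Consequently $YBY'^*$ has rank at least $21-3\cdot6>0$ whenever $Y,Y'\in\cly$ and $B\in\clv_0$ are nonzero.

Thus the trilinear map $\cly\times\clv_0\times\cly^*\to\clv$ has no nontrivial zero. In other words, the Segre variety $\mathbb P(\cly)\times\mathbb P(\clv_0)\times\mathbb P(\cly^*)$ misses an intersection of $42$ hyperplanes. Its dimension $2(\dim\cly-1)+40$ must then be less than $42$, so $\cly=\C Y_0$. Write $X(s)=f(s)\Omega_sY_0$ and fix a nonzero $B\in\clv_0$. By \eqref{Y}, $|f(s)|^2\tr(\Omega_s^2Y_0BY_0^*)=0$ almost everywhere. Since $Y_0BY_0^*\neq0$, \eqref{curve} gives $f=0$, a contradiction.

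So every nonzero element of $\cly$ has rank one. If $xy^*$ and $x'y'^*$ are two such elements and $B\in\clv_0$, then $\la By',y\ra\,xx'^*\in\clv$ by \eqref{Y}. Hence $\la By',y\ra=0$, and likewise $\la By',y'\ra=0$. Lemma \ref{parallel} gives $y\in\C y'$. Therefore $X(s)=x(s)y^*$ for a fixed vector $y$, and $X$ is elementary.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}(2)}]
Let $\cls:=\C I+\clv^\perp$, a transitive operator system of codimension $41$ in $\mathbb M$. Put $T:=T_\cls$ and $T':=T_{\clv^t}$. For $C\in\clv^\perp$ and $B\in\clv$, we have $\tr C=0$ and $\tr((\lambda I+C)B)=\lambda\tr B$. So the line $\Xi=\C I\subseteq\mathbb M$ satisfies \eqref{Xi} for $(\cls,\clv^t)$, and $(T,T')$ does not have (H).

By Lemma \ref{transfer} and Theorem \ref{mainthm}, it remains to prove (U) for $(\cls,\cls)$. Let $\xi$ have Schmidt rank $r\geq2$, say $\xi\in\cle_1'\otimes\cle_2'$ with $\dim\cle_i'=r$. The bilinear form $\beta(A,A'):=\la(A\otimes A')\xi,\xi\ra$ depends only on the compressions of $A$ to $\cle_1'$ and of $A'$ to $\cle_2'$. It is nondegenerate on $\clb(\cle_1')\times\clb(\cle_2')$, so it has rank $r^2$.

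If $r\leq14$, the compression of $\clv^\perp$ to $\cle_i'$ is all of $\clb(\cle_i')$, because $\clv$ has no nonzero element of rank at most $r$. So $\beta$ has rank $r^2$ on $\cls\times\cls$. If $r\geq15$, its rank there is at least $r^2-82$. In both cases the rank exceeds one, so $\xi$ is not uncorrelated.
\end{proof}

\section{Concluding remarks}

Theorem \ref{mainthm} answers Question \ref{question}(a) for tame operators, apart from the degenerate case in which at most one of them has a nonzero proper invariant subspace. Theorem \ref{vector} answers its vector-valued form for all nonscalar operators.

For general fully irreducible operators in the scalar case, we have only Proposition \ref{general}, whose second condition still refers to the subspaces themselves. Theorem \ref{sharp}(1) shows that this condition cannot be deleted. We do not know an intrinsic replacement for it.

The operators in Theorem \ref{sharp} have high multiplicity, and Theorem \ref{dirichlet} suggests that scalar weighted shifts may behave more simply. For monotone weights, Theorem \ref{mainthm} reduces the following question to property (U), and Example \ref{twoshifts} shows that the stated condition is necessary.

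\begin{question}
Let $T_1,\ldots,T_n$ be fully irreducible unilateral weighted shifts with monotone positive weights. Does \textup{(H)} hold whenever at most one of the weight sequences is eventually constant?
\end{question}

\end{document}
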